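\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\MN}{M_{\rm N}}
\newcommand{\BN}{B_{\rm N}}
\newcommand{\Ht}{H_{\rm top}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Hawking-Moss Tunneling in Noncommutative Inflation\\ from Real-Time Saddle Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lifetime of a false vacuum in noncommutative inflation has so far been estimated from a postulated Langevin equation. We compute its exponent from the Brandenberger-Ho action with a local potential, using complex saddle points of the real-time path integral with arbitrary spatial dependence. For a flat barrier in a fixed de Sitter background, we prove a lower bound on the exponent of all bounded saddles that leave the false vacuum and cross the barrier, and we construct saddles that attain it asymptotically. The result holds for every ratio of the Hubble rate $H$ to the noncommutativity scale $\MN$, with errors uniform in the whole region $H\ge\MN$. For $H\gg\MN$ the exponent exceeds that of Cai and Wang by a factor of about $1.69\,H^2/\MN^2$. The vacuum outlives its commutative counterpart whenever $H\ge 3\MN/4$, but decays exponentially faster in infinitely many windows of smaller $H$.
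\end{abstract}

\section{Introduction}

Once inflation \cite{Guth} has begun in a long-lived false vacuum, it need never end everywhere, because the expansion creates volume faster than the decay removes it. Quantum fluctuations on a flat potential can have the same effect \cite{Vilenkin,Linde86}. Such eternal inflation is expected to populate the metastable de Sitter (dS) vacua of the string landscape \cite{KKLT}, and the lifetimes of these vacua are its basic data.

A narrow barrier is crossed by the bubbles of Coleman and De Luccia \cite{CDL}. A flat one is crossed by the process of Hawking and Moss \cite{HM}, with probability $e^{-B_C}$, where
\begin{equation}\label{BC}
B_C=8\pi^2\left(\frac1{H_0^2}-\frac1{\Ht^2}\right)\simeq\frac{8\pi^2\Delta V}{3H^4}~.
\end{equation}
Here $8\pi G=1$ and $3H^2=V$. The subscripts refer to the false vacuum and the top of the barrier, and the second form holds for $\Delta V=V_{\rm top}-V_0\ll V_0$. The stochastic approach reproduces this exponent \cite{Starobinsky,Linde92} and also gives a prefactor \cite{Noorbala,Camargo}. Miyachi, Soda and Tokuda \cite{Miyachi} recovered it from the Schwinger-Keldysh integral, treating the short modes as free and the long modes as classical. Complex real-time solutions have been used for decay in flat space \cite{Ai}, and the semiclassical wave function has been used for rare inflationary fluctuations \cite{Celoria} and related to the Fokker-Planck equation \cite{Cespedes}. All of these works concern a commutative spacetime.

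At high energies one may have to include the stringy spacetime uncertainty relation. Brandenberger and Ho \cite{BH} modeled it by $[\tau,x]_*=i\MN^{-2}$, where $d\tau=a\,dt$. With a potential added, their action reads
\begin{equation}\label{action0}
S=\int d\tau\,a^2\left[\frac12\int_k\left(\beta_k^+|\partial_\tau\varphi_k|^2-k^2\beta_k^-|\varphi_k|^2\right)-\int d^3x\,\big(V(\varphi)-V_0\big)\right],
\end{equation}
where $\int_k=\int d^3k/(2\pi)^3$ and
\begin{equation}\label{beta}
\beta_k^\pm=\tfrac12\left[a^{\pm2}(\tau-k/\MN^2)+a^{\pm2}(\tau+k/\MN^2)\right],\qquad
k\le\MN(\beta_k^+/\beta_k^-)^{1/4}~.
\end{equation}
A mode is born when the inequality is saturated. This happens inside the Hubble radius in the UV region, $H\ll\MN$, and outside it in the IR region, $H\ge\MN$. As in Refs. \cite{TMB,RGCai}, we let it start in the ground state of its free Hamiltonian. The action of Ref. \cite{BH} is quadratic, so the local potential in Eq. (\ref{action0}) is part of our definition of the model. It is the simplest choice that leaves the homogeneous field equation unchanged.

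Cai and Wang estimated the IR fluctuation per Hubble time in this setting as $\MN^2/2\pi H$ \cite{CW1}. They inserted it in a Langevin equation and obtained the tunneling exponent \cite{CW2}
\begin{equation}\label{BCW}
B_{\rm CW}=\frac{8\pi^2\Delta V}{3\MN^4}
\end{equation}
for $H>\MN$. They kept Eq. (\ref{BC}) for $H<\MN$, and concluded that noncommutativity prolongs the life of a dS vacuum. We know of no later calculation of this exponent. The usual Euclidean check is unavailable, since the theory has a preferred slicing and creates modes as it expands.

In this paper we work directly with the path integral of Eq. (\ref{action0}), without coarse-graining, slow-roll equations or a symmetry ansatz. For a flat barrier we show that the semiclassical exponent is $8\pi^2\Delta V/3H^4R$, where $R$ is a function of $H/\MN$ fixed by one linear differential equation. It corrects Eq. (\ref{BCW}) by an unbounded factor and covers the crossover and the UV region as well.

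Section 2 establishes this formula by matching lower and upper bounds. Section 3 evaluates it and extends it, within the stochastic approach, to barriers over which $H$ varies. Section 4 compares the lifetimes and describes the limits of the calculation.

\section{Path Integral Approach to Noncommutative Inflation}

In this section we neglect the gravitational backreaction of the barrier, so that $H$ is constant and $a=H\tau$. Put $\nu=\MN^2/H^2$ and $\rho=\MN^2\tau/k$. The condition in Eq. (\ref{beta}) becomes $\rho^2\ge1+\nu$. We use the time $N=Ht$, denote $d/dN$ by a dot, and normalize $a=e^N/\Lambda$ with $\Lambda=H\nu/\sqrt{1+\nu}$. The mode $k$ is then born at $N=\ln k$. Its age is $s=N-\ln k$, and $\rho=\sqrt{1+\nu}\,e^s$.

We describe the barrier by
\begin{equation}
\varphi=\varphi_0+L\Phi,\quad L=\varphi_{\rm top}-\varphi_0,\quad V=V_0+\Delta V\,U(\Phi),\quad \eta=\frac{\Delta V}{3H^2L^2}~.
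\end{equation}
Thus $U(0)=U'(0)=U'(1)=0$ and $U(1)=1$. We assume that $U'\ge0$ on $[0,1]$ and $U'\le0$ on $[1,q_*]$ for some $q_*>1$, which may be the true vacuum. We also assume that $U$ is analytic in a neighborhood of a closed rectangle $\mathcal K\subset\mathbb C$, which is symmetric about the real axis and contains $[0,q_*]$ in its interior. For a polynomial potential $\mathcal K$ can have any fixed size. Since $V''=3\eta H^2U''$, the flat barrier of Hawking and Moss corresponds to $\eta\ll1$ at fixed $U$.

The action is now
\begin{equation}\label{action}
S=A\int dN e^{3N}\left[\frac12\int_{k\le e^N}\mu\left(\dot\Phi_k\dot\Phi_{-k}-\Omega^2\Phi_k\Phi_{-k}\right)-3\eta\int d^3x\,U(\Phi)\right],
\end{equation}
with
\begin{equation}
A=\frac{HL^2}{\Lambda^3},\qquad \mu(s)=1+\rho^{-2},\qquad \Omega(s)=\frac{\nu\rho}{\rho^2-1}~.
\end{equation}
At birth $\mu_0=(2+\nu)/(1+\nu)$ and $\Omega_0=\sqrt{1+\nu}$. If $c_k$ denotes the value of $\Phi_k$ at birth, the wave function at $N=0$ is
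\begin{equation}\label{PI}
\Psi=\int[d\Phi]\,\exp\left(iS-\frac12A\mu_0\Omega_0\int_{k\le1}k^3c_kc_{-k}\right),
\end{equation}
where the real final profile is held fixed. The semiclassical limit is $A\to\infty$. The saddle points are complex fields $\Phi=\phi+i\chi$ which obey
\begin{gather}
\mathcal D\Phi_k\equiv e^{-3s}\partial_s\big(e^{3s}\mu\,\partial_s\Phi_k\big)+\mu\Omega^2\Phi_k=-3J_k,\qquad J=\eta U'(\Phi),\label{eom}\\
\dot\Phi_k=i\Omega_0\Phi_k\ \text{ at }s=0,\qquad \chi=0\ \text{ at }N=0~.\label{bc}
\end{gather}
We write $J=J^1+iJ^2$. The fields $\phi,\chi,J^1,J^2$ are real in position space.

To say which saddles come from the false vacuum we need some norms. Let $\|\cdot\|_p$ be the spatial $L^p$ norm, and for $0\le\lambda\le1/4$ define
\begin{gather}
|\Phi|_\lambda=\sup_{N\le0,\,\vec x}e^{-\lambda N}|\Phi|,\qquad
\langle c\rangle_\lambda^2=\int_{k\le1}k^{3-2\lambda}|c_k|^2,\\
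Q_\lambda(\Phi)^2=\int_{-\infty}^0dN\,e^{-2\lambda N}\left(e^{-N}\|\nabla^2\phi\|_2^2+e^{3N}\|\chi\|_2^2\right).\label{Q}
\end{gather}
We omit the subscript when $\lambda=0$. A saddle is called {\it admissible} if it is continuous, takes values in $\mathcal K$, vanishes at spatial infinity at each time, and has these three norms finite for some $\lambda>0$. In other words, it approaches the false vacuum in the far past at some exponential rate, however slow. Nothing is assumed about the size of the norms or the shape of the field. Because $\chi$ contains only momenta $k\le e^N$, we have
\begin{equation}\label{band}
\|\chi\|_\infty+e^{-N/2}\|\nabla^2\chi\|_2\le Ce^{3N/2}\|\chi\|_2~.
\end{equation}
Throughout this section the constants $C$, and those implied by $O(\cdot)$, may depend on $U$, on $\mathcal K$ and on an upper bound for $\nu$. They are independent of $\eta$ and $\lambda$, and they are uniform as $\nu\to0$.

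A saddle gives $|\Psi|^2\sim e^{-\mathcal B}$, where $\mathcal B$ is $2\,\im S$ plus the birth term $A\mu_0\Omega_0\int_kk^3(|\phi_k|^2-|\chi_k|^2)$. Integrate the term $\dot\phi_k\dot\chi_{-k}$ of $\im S$ by parts. By Eq. (\ref{bc}) there is no boundary term at $N=0$, while $\dot\phi_k=-\Omega_0\chi_k$ at birth adds $2A\mu_0\Omega_0\int_kk^3|\chi_k|^2$. With $\mathcal D\phi_k=-3J^1_k$ we obtain
\begin{equation}\label{Bsaddle}
\mathcal B=A\mu_0\Omega_0\langle c\rangle^2+6A\eta\int dN\,e^{3N}\int d^3x\,\big[\chi\,\re U'(\Phi)-\im U(\Phi)\big]~.
\end{equation}
The bracket is $O(\chi^2)$, since $\im U(\Phi)=\int_0^\chi\re U'(\phi+i\chi')\,d\chi'$. Hence Eq. (\ref{Bsaddle}) converges absolutely for every admissible saddle, even if $\phi$ falls off slowly in space, and we use it as the exponent in all cases. The tunneling exponent is defined in the usual semiclassical way,
\begin{equation}\label{Bdef}
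B=\inf\big\{\mathcal B:\ \Phi\text{ is an admissible saddle and }\Phi(0,\vec x)>1\text{ for some }\vec x\big\}~.
\end{equation}

We begin with the free equation. Let $f(s)$ solve $\mathcal Df=0$ with $f(0)=1$ and $\dot f(0)=i\Omega_0$. Let $G(s,s')$, for $s\ge s'\ge0$, solve the same equation with $G=0$ and $\mu\,\partial_sG=1$ at $s=s'$. Any free solution $u$ obeys
\begin{equation}
(\mu\dot u)(s)=e^{-3(s-s')}(\mu\dot u)(s')-\int_{s'}^se^{-3(s-r)}(\mu\Omega^2u)(r)\,dr~.
\end{equation}
We have $1\le\mu\le1+e^{-2s}$, and $\rho^2-1\ge\nu e^{2s}$ gives $\Omega^2\le(1+\nu)e^{-2s}$. One more integration and Gronwall's inequality show that $f$ and $G$ are bounded. Substituting this back, we find
\begin{equation}\label{free}
|f|+|G|\le C,\qquad |\dot f|+\big|\partial_sG-e^{-3(s-s')}\big|\le Ce^{-2s}~.
\end{equation}
In particular $f$ has a limit $f_\infty$. The Wronskian relation $e^{3s}\mu\,\im(\bar f\dot f)=\mu_0\Omega_0$ gives $|f(s)|\ge e^{-s}/C$. For $s\ge s_1$ it follows that $|f(s)|\ge e^{-s_1}/C-Ce^{-2s_1}$. Choosing $s_1$ large shows that $|f|$ is bounded away from zero on $[0,\infty]$. The Wronskian then also gives $\partial_s\arg f=O(e^{-3s})$.

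The late-time spectrum of the free field $\varphi$ is $L^2|f_\infty|^2/4\pi^2A\mu_0\Omega_0=R\,(H/2\pi)^2$, where
\begin{equation}\label{R}
R=\frac{\nu^3|f_\infty|^2}{(1+\nu)(2+\nu)}~.
\end{equation}
Introducing $\BN=8\pi^2\Delta V/3H^4R$, we can write Eq. (\ref{Bsaddle}) as
\begin{equation}\label{ratio}
\frac{\mathcal B}{\BN}=\frac{|f_\infty|^2}{8\pi^2\eta}\Big[\langle c\rangle^2+O\big(\eta\,Q(\Phi)^2\big)\Big]~.
\end{equation}
Our aim is to show that the infimum of this ratio tends to one as $\eta\to0$.

Next we solve Eqs. (\ref{eom}) and (\ref{bc}) for a given source $J$. Let $s_k=-\ln k$ be the age of the mode $k$ at $N=0$. The general solution is
\begin{align}
\Phi_k(s)&=c_kf(s)-3\int_0^sG(s,s')J_k\,ds',\label{duhamel}\\
c_kf(s_k)&=b_k+3i\int_0^{s_k}G(s_k,s')J^2_k\,ds'~,\label{cb}
\end{align}
where $b_{-k}=\bar b_k$ is arbitrary. The second line is the condition that the final profile be real. Put $f(s)/f(s_k)=h_1+ih_2$. The bounds above give $h_1=1+O(e^{-2s})$ and $h_2=O(e^{-3s})$ for $s\le s_k$. Inserting $G(s,s')=e^{3s'}\im[f(s)\bar f(s')]/\mu_0\Omega_0$, we obtain
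\begin{equation}\label{chi}
\chi_k(s)=b_kh_2(s)-\frac{3|f(s_k)|^2}{\mu_0\Omega_0}\int_0^{s_k}e^{3s'}h_1(s_<)\,h_2(s_>)\,J^2_k\,ds'~,
\end{equation}
where $s_<$ and $s_>$ are the smaller and the larger of $s,s'$. This kernel is at most $C\min(1,e^{-3(s-s')})$.

In terms of modes,
\[
Q_\lambda(\Phi)^2=\int_kk^{3-2\lambda}\int ds\,e^{-2\lambda s}\left(e^{-s}|\phi_k|^2+e^{3s}|\chi_k|^2\right).
\]
When these weights are included, the kernel that takes $J^1$ to $\phi$ in Eq. (\ref{duhamel}) and the kernel that takes $J^2$ to $\chi$ in Eq. (\ref{chi}) are both at most $Ce^{-|s-s'|/2}$. Young's convolution inequality, together with the Cauchy-Schwarz inequality in Eq. (\ref{cb}), therefore gives
\begin{equation}\label{linear}
Q_\lambda(\Phi)\le C\big(\langle b\rangle_\lambda+Q_\lambda(J)\big),\qquad
\big\langle c-b/f(s_k)\big\rangle_\lambda\le CQ_\lambda(J)~.
\end{equation}

We also need the field at a single point $\vec x$. Suppose that a Fourier multiplier satisfies $|\gamma(k)-\gamma(0)|\le\min(1,k^2e^{-2n})$. It maps a function $u$ that vanishes at infinity to
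\begin{equation}\label{mult}
\gamma(0)u(\vec x)+\int_k\big[\gamma(k)-\gamma(0)\big]u_ke^{i\vec k\cdot\vec x}
=\gamma(0)u(\vec x)+O\big(e^{-n/2}\|\nabla^2u\|_2\big)~,
\end{equation}
by the Cauchy-Schwarz inequality and $\int_k\min(k^{-4},e^{-4n})=Ce^{-n}$. Let $\Gamma(d,n)$ be the value at $\vec x$ obtained by applying to $J^1(n,\cdot)$ the multiplier that equals $3G(s'+d,s')$ for $s'=n-\ln k\ge0$ and vanishes otherwise. Eqs. (\ref{free}) and (\ref{mult}) yield
\begin{equation}\label{Gamma}
\Gamma(0,n)=0,\qquad \partial_d\Gamma(d,n)=3e^{-3d}J^1(n,\vec x)+O\big(e^{-2d}j(n)\big)~,
\end{equation}
where $j(n)=e^{-n/2}\|\nabla^2J^1(n,\cdot)\|_2$. Let $z(n)$ be the average of $k^3c_ke^{i\vec k\cdot\vec x}/2\pi^2$ over the sphere $k=e^n$. Writing $\|\cdot\|$ for the $L^2$ norm in time on $(-\infty,0]$, we have
\begin{equation}\label{zj}
\|e^{-\lambda n}z\|^2\le\frac{\langle c\rangle_\lambda^2}{2\pi^2},\qquad \|e^{-\lambda n}j\|\le Q_\lambda(J)~.
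\end{equation}
In position space Eq. (\ref{duhamel}) reads
\begin{equation}\label{point}
\phi(N,\vec x)=\int_{-\infty}^N\Big[\re\big(f(N-n)z(n)\big)-\Gamma(N-n,n)\Big]dn~.
\end{equation}
The integral converges absolutely when $\langle c\rangle_\lambda$, $|J|_\lambda$ and $Q_\lambda(J)$ are finite for some $\lambda>0$. No extra term can be supported at $k=0$, because both sides vanish at spatial infinity.

The nonlinearity is controlled by the Gagliardo-Nirenberg inequality \cite{Nirenberg}, which states that
\begin{equation}\label{GN}
\|\nabla u\|_4^2\le C\|u\|_\infty\|\nabla^2u\|_2
\end{equation}
for bounded $u$ on $\mathbb R^3$ with $\nabla^2u\in L^2$. For an admissible saddle the chain rule then gives $\|\nabla^2U'(\Phi)\|_2\le C\|\nabla^2\Phi\|_2$. We also have $|\im U'(\Phi)|\le C|\chi|$. With Eq. (\ref{band}) these imply $Q_\lambda(J)\le C\eta\,Q_\lambda(\Phi)$. Eq. (\ref{linear}) now gives $Q(\Phi)\le C\langle c\rangle+C\eta\,Q(\Phi)$, so for small $\eta$
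\begin{equation}\label{apriori}
Q(\Phi)\le C\langle c\rangle,\qquad \|j\|\le C\eta\langle c\rangle~.
\end{equation}

We can now bound $B$ from below. Take any saddle in Eq. (\ref{Bdef}). By continuity there is a point $\vec x$ with $\Phi(0,\vec x)=1$. At this point put $y(N)=\phi(N,\vec x)$ and $F=\eta U'(y)$. Then $J^1(N,\vec x)-F=O(\eta|\chi|)$, and this difference has $L^2$ norm $O(\eta\langle c\rangle)$ by Eqs. (\ref{band}) and (\ref{apriori}). Define
\begin{equation}
\psi(N)=\int_{-\infty}^N\Big[\re\big(f_\infty z(n)\big)-\Gamma(\infty,n)\Big]dn~.
\end{equation}
This is the value at which $y$ would settle if the force and the birth of modes both stopped at the time $N$. By Eq. (\ref{Gamma}), $\Gamma(\infty,n)=J^1(n,\vec x)+O(j)$. Therefore
\begin{equation}\label{langevin}
\dot\psi+F=w,\qquad \big\|w-\re(f_\infty z)\big\|\le C\eta\langle c\rangle~.
\end{equation}
A Langevin equation has thus emerged from the saddle equations, with an error that does not grow with the duration of the process. Eq. (\ref{zj}) bounds its noise,
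\begin{equation}\label{wupper}
\|w\|^2\le\left(\frac{|f_\infty|^2}{2\pi^2}+C\eta\right)\langle c\rangle^2~.
\end{equation}

By Eqs. (\ref{free}), (\ref{Gamma}) and (\ref{point}), both $|\psi-y|$ and $|\dot y-\re z|$ are at most $C\int_{-\infty}^Ne^{-2(N-n)}(|z|+|J^1|+j)\,dn$. Hence
\begin{equation}
\|\psi-y\|+\|\dot y\|\le C\big(\langle c\rangle+\|F\|\big)~,
\end{equation}
where $\|F\|$ is finite by admissibility. The force $F$ vanishes both in the far past and at $N=0$, where $y$ is at the top of the barrier. Integrating by parts, we find
\begin{equation}\label{work}
\int F\dot\psi\,dN=\int F\dot y\,dN-\eta\int U''(y)\,\dot y\,(\psi-y)\,dN
=\eta+O\big(\eta\langle c\rangle^2+\eta\|F\|^2\big).
\end{equation}
Inserting this in $\|w\|^2\ge\|F\|^2+2\int F\dot\psi\,dN$ and using Eq. (\ref{wupper}) shows that $\|F\|\le C\langle c\rangle$ for small $\eta$. We then complete the square, as in the theory of gradient diffusions \cite{FW}:
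\begin{equation}
\|w\|^2=\|\dot\psi-F\|^2+4\int F\dot\psi\,dN\ge4\eta-C\eta\langle c\rangle^2~.
\end{equation}
Together with Eq. (\ref{wupper}) this gives $|f_\infty|^2\langle c\rangle^2\ge8\pi^2\eta(1-C\eta)$. By Eqs. (\ref{ratio}) and (\ref{apriori}), every admissible saddle that crosses the barrier obeys
\begin{equation}\label{lower}
\mathcal B\ge(1-C\eta)\BN~.
\end{equation}

It remains to construct exact saddles that approach this bound. Fix $\delta>0$; in the construction the constants may also depend on $\delta$. In the slow time $\sigma=\eta N$, let $q(\sigma)$ solve $dq/d\sigma=|U'(q)|+\delta$, running from $q(-\Sigma)=0$ to $q(0)=q_*$. Set $p=dq/d\sigma+U'(q)\ge0$ on this interval, and $p=q=0$ before it. Using $q$ as the integration variable, we obtain
\begin{equation}\label{trial}
\int p^2d\sigma=4\int_0^1U'dq+\int_0^{q_*}\frac{\delta^2\,dq}{|U'|+\delta}\le4+\delta q_*~.
\end{equation}
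Multiply $U'$ by a cutoff to get a smooth, compactly supported function $g$ on $\mathbb C$ that equals $U'$ on $\mathcal K$ and satisfies $g(\bar\Phi)=\overline{g(\Phi)}$. Let $\ell$ be its Lipschitz constant, and choose
\begin{equation}
\lambda=4\ell\eta,\qquad b_k=2\pi^2\eta\,k^{-3}p(\eta\ln k)~.
\end{equation}
Then $\langle b\rangle_\lambda=O(\sqrt\eta)$. We split the solution (\ref{duhamel}), (\ref{cb}) as $\Phi=\Phi^0+\mathcal GJ$, where $\Phi^0$ is the solution with $J=0$ and $\mathcal GJ$ is the solution with $b=0$.

The first part vanishes for $N<-\Sigma/\eta$. At later times
\begin{align}
\Phi^0(N,\vec x)&=\eta\int_{-\infty}^Np(\eta n)\,\frac{f(N-n)}{f(-n)}\,\frac{\sin(e^n|\vec x|)}{e^n|\vec x|}\,dn\nonumber\\
&=\eta\int_{-\infty}^{\min(N,-\ln|\vec x|)}p(\eta n)\,dn+O(\eta)~.\label{Phi0}
\end{align}
Here we used $f(N-n)/f(-n)=1+O(e^{-2(N-n)})$, and the fact that the last factor differs from a step function by $O(e^{-|n+\ln|\vec x||})$. For the second part,
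\begin{equation}\label{GJ}
\Big|\mathcal GJ+\int_{-\infty}^NJ^1\,dn\Big|_\lambda\le C\big(|J|_\lambda+\lambda^{-1/2}Q_\lambda(J)\big)~.
\end{equation}
Indeed, for the real part we insert $\Gamma=(1-e^{-3d})J^1+O(j)$ in Eq. (\ref{point}), and use Eqs. (\ref{linear}) and (\ref{zj}) to bound $\int_{-\infty}^N(|z|+j)\,dn$ by $C\lambda^{-1/2}e^{\lambda N}Q_\lambda(J)$. For the imaginary part, the Cauchy-Schwarz inequality in Eq. (\ref{chi}) gives $e^{3N/2}\|\chi\|_2\le Ce^{\lambda N}Q_\lambda(J)$, and Eq. (\ref{band}) applies.

Now consider the map $\Phi\mapsto\Phi^0+\eta\,\mathcal Gg(\Phi)$. It acts on the Banach space of continuous fields that vanish at spatial infinity and contain only momenta $k\le e^N$, with the norm
\[
\|\Phi\|_*=|\Phi|_\lambda+\eta^{-1/2}Q_\lambda(\Phi)~.
\]
By Eqs. (\ref{linear}) and (\ref{Phi0}), $\|\Phi^0\|_*\le r_0/2$ for some $r_0$ independent of $\eta$. Let $\Phi$ and $\tilde\Phi$ lie in the ball of radius $r_0$, and put $\Theta=\Phi-\tilde\Phi$. The Laplacian of $g(\Phi)-g(\tilde\Phi)$ is bounded pointwise by a constant times
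\[
|\nabla^2\Theta|+|\Theta|\big(|\nabla^2\Phi|+|\nabla\Phi|^2\big)+|\nabla\Theta|\big(|\nabla\Phi|+|\nabla\tilde\Phi|\big)~.
\]
By H\"older's inequality and Eq. (\ref{GN}), its $L^2$ norm is at most $C\|\nabla^2\Theta\|_2+C\|\Theta\|_\infty(\|\nabla^2\Phi\|_2+\|\nabla^2\tilde\Phi\|_2)$. Moreover $\im g(\Phi)$ is $\chi$ times a bounded Lipschitz function of $\Phi$. It follows that
\begin{equation}
|g(\Phi)-g(\tilde\Phi)|_\lambda\le\ell\,|\Theta|_\lambda,\qquad
Q_\lambda\big(g(\Phi)-g(\tilde\Phi)\big)\le C\sqrt\eta\,\|\Theta\|_*~.
\end{equation}
The time integral in Eq. (\ref{GJ}) thus contributes at most $\eta\ell/\lambda=1/4$ to the Lipschitz constant of the map. All other terms in Eqs. (\ref{linear}) and (\ref{GJ}) contribute $O(\eta)$. Since $g(0)=0$, the map is a contraction of the ball into itself for small $\eta$, and it has a fixed point $\Phi$.

To remove the cutoff on $U'$, let $q_{\vec x}(\sigma)$ vanish for $\sigma\le-\Sigma$ and solve
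\[
\frac{dq_{\vec x}}{d\sigma}=-U'(q_{\vec x})+p(\sigma)\,\mathbf 1_{\sigma<-\eta\ln|\vec x|}~.
\]
Since $p\ge0$, comparison of solutions gives $0\le q_{\vec x}\le q\le q_*$. Subtracting the integral form of this equation from the fixed point equation, and using Eqs. (\ref{Phi0}) and (\ref{GJ}), we get
\[
|\Phi-q_{\vec x}|_\lambda\le\tfrac14|\Phi-q_{\vec x}|_\lambda+O(\eta)~.
\]
Hence $\Phi$ stays within $O(\eta)$ of the segment $[0,q_*]$, and so lies in $\mathcal K$, where $g=U'$. It is an admissible saddle of the original theory, and $\Phi(0,\vec0)=q_*+O(\eta)>1$.

For this saddle $Q(\Phi)^2=O(\eta)$, and $\langle c-b/f(s_k)\rangle=O(\eta^{3/2})$ by Eq. (\ref{linear}). Consequently
\[
\langle c\rangle^2=2\pi^2\eta^2\int_{-\infty}^0\frac{p(\eta n)^2}{|f(-n)|^2}\,dn+O(\eta^2)
=\frac{2\pi^2\eta}{|f_\infty|^2}\int p^2d\sigma+O(\eta^2)~.
\]
Eqs. (\ref{ratio}) and (\ref{trial}) give $\mathcal B/\BN\le1+\delta q_*/4+O(\eta)$.

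As $\delta$ is arbitrary, this and Eq. (\ref{lower}) prove our main result. {\it Fix $U$ and $\mathcal K$ as above, and any $\nu_{\max}>0$. As $\eta\to0$, uniformly for $0<\MN^2/H^2\le\nu_{\max}$, the tunneling exponent (\ref{Bdef}) satisfies}
\begin{equation}\label{main}
(1-C\eta)\,\BN\le B\le\big(1+o(1)\big)\BN,\qquad \BN=\frac{8\pi^2\Delta V}{3H^4R}~,
\end{equation}
{\it with $R$ given by Eq. (\ref{R}).}

\section{Tunneling Exponent in the IR and UV Regions}

The commutative exponent corresponds to $R=1$, and Eq. (\ref{BCW}) corresponds to $R=\nu^2$. To compare them with Eq. (\ref{main}) we need estimates of $R$ with controlled errors. Put $\rho=\coth v$. The free equation becomes
\begin{equation}\label{veq}
(Zu_v)_v+\nu^2Zu=0,\qquad Z=\coth^2v\,\cosh2v~.
\end{equation}
Late times correspond to $v\to0$. Birth occurs at $\sinh v_0=\nu^{-1/2}$, where $Z_0=(1+\nu)(2+\nu)/\nu$ and $f_v=-i\nu$. Let $u$ be the real solution with $u\to0$ and $Zu_v\to1$ as $v\to0$. Evaluating the constant Wronskian $Z(fu_v-uf_v)$ at both ends gives $f_\infty=Z_0(u_v+i\nu u)|_{v_0}$, and hence
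\begin{equation}\label{Ru}
R=\nu^2Z_0\left(u_v^2+\nu^2u^2\right)\big|_{v_0}~.
\end{equation}

Suppose first that $\nu<4$. With $\theta=\tanh v$ we have
\begin{equation}
I(v)\equiv\int_0^v\frac{dv}{Z}=\theta-\arctan\theta\le\frac{\theta^3}{2(1+\theta^2)}~,
\end{equation}
as one checks by comparing derivatives for $0\le\theta\le1$. As long as $Zu_v$ is positive it decreases, so that $0\le u\le I$ and
\[
1-Zu_v\le\nu^2\int_0^{v_0}ZI\,dv\le\frac{\nu^2}{2}\int_0^{\tanh v_0}\frac{\theta\,d\theta}{(1-\theta^2)^2}=\frac\nu4~.
\]
Thus $Zu_v$ stays between $1-\nu/4$ and $1$ on the whole interval, and so does $u/I$. Eq. (\ref{Ru}) yields
\begin{equation}\label{Rbounds}
\left(1-\frac\nu4\right)^2\bar R\le R\le\bar R,\qquad
\bar R\equiv\frac{\nu^2}{Z_0}+\nu^4Z_0I(v_0)^2\le\frac{\nu^3(5+\nu)}{4(1+\nu)(2+\nu)}~.
\end{equation}
As $\nu\to0$ we have $I(v_0)=1-\pi/4+O(\nu)$, so that $R=\frac12\kappa\nu^3[1+O(\nu)]$ and
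\begin{equation}\label{IR}
\BN=\frac{16\pi^2H^2\Delta V}{3\kappa\MN^6}\left[1+O\!\left(\frac{\MN^2}{H^2}\right)\right],\qquad
\kappa=1+\left(2-\frac\pi2\right)^2\simeq1.184~.
\end{equation}
The last expression in Eq. (\ref{Rbounds}) is at most $5\nu^3/8$, and for $\nu\le1$ it is at most $\nu^2/4$. Throughout the IR region we therefore have
\begin{equation}\label{vsCW}
\BN\ge\max\left(4,\ \frac{8H^2}{5\MN^2}\right)B_{\rm CW}~.
\end{equation}

The extra power of $H^2/\MN^2$ has a simple origin. Refs. \cite{CW1,CW2} take $a\varphi_k$ to be canonically normalized at birth. The canonical variable of Eq. (\ref{action0}) is $a(\beta_k^+\beta_k^-)^{1/4}\varphi_k$, and at birth $(\beta_k^+\beta_k^-)^{1/2}=1+2H^2/\MN^2$. This factor is already present in the IR spectra of Refs. \cite{TMB,RGCai}. The constant $\kappa$ accounts for the further displacement caused by the zero-point momentum of the newborn mode.

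In the UV region let $m=\MN/H\gg1$, $\zeta=\nu v$ and $W=\nu^2\sqrt Z\,u$. The function $v\sqrt Z$ is even and analytic near $v=0$, where it equals one. Eq. (\ref{veq}) therefore becomes
\[
W_{\zeta\zeta}+\left(1-\frac2{\zeta^2}\right)W=O(m^{-4})\,W,\qquad
0<\zeta\le\zeta_0=m-\frac1{6m}+O(m^{-3})~,
\]
with $W\sim\zeta^2/3$ at the origin. The unperturbed solutions are $W_0=\zeta^{-1}\sin\zeta-\cos\zeta$ and $\zeta^{-1}\cos\zeta+\sin\zeta$. They are $O(\min(1,\zeta^2))$ and $O(\max(1,\zeta^{-1}))$ respectively. Variation of constants gives a Volterra equation for $W/\min(1,\zeta^2)$ with kernel $O(m^{-4})$, so $W-W_0$ and its derivative are $O(m^{-3})$ at $\zeta_0$. Eq. (\ref{Ru}) reads $R=(W_\zeta+W/\zeta)^2+W^2+O(m^{-3})$, that is,
\begin{equation}
R=1-\frac{\sin2\zeta_0}{\zeta_0}+\frac{\sin^2\zeta_0}{\zeta_0^2}+O(m^{-3})~.
\end{equation}
The leading oscillation is the one found by Danielsson \cite{Danielsson}, and discussed for noncommutative spectra in Ref. \cite{RGCai}. For the tunneling exponent it implies
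\begin{equation}\label{UV}
\frac{\BN}{B_C}=\frac1R=1+\frac{\sin2m}{m}+\frac{\cos2m-3\cos4m}{6m^2}+O(m^{-3})~.
\end{equation}
The limit $m\to\infty$ reproduces the Hawking-Moss value, which checks the normalization of Section 2.

Finally we let $H$ vary across the barrier. The model supplies no nonlinear gravitational action, so for this step we assume, as Ref. \cite{CW2} does, a Fokker-Planck equation with locally evaluated coefficients,
\begin{equation}\label{FP}
\partial_tP=\partial_\varphi\left[\partial_\varphi(DP)+\frac{V'}{3H}P\right],\qquad D=\frac{H^3R}{8\pi^2}~.
\end{equation}
This $D$ is half the growth rate of the variance of the free field, and it is the only function of $H$ that reproduces Eq. (\ref{main}) for low barriers. Put a reflecting wall at $\varphi_-<\varphi_0$ and an absorbing one at $\varphi_+$ just beyond the top. The mean exit time is given by the standard formula (see, e.g., Ref. \cite{Noorbala})
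\[
T=\int_{\varphi_0}^{\varphi_+}d\varphi\,e^{E(\varphi)}\int_{\varphi_-}^{\varphi}d\varphi'\,\frac{e^{-E(\varphi')}}{D(\varphi')},\qquad E'=\frac{V'}{3HD}~.
\]
By Laplace's method its exponent is
\begin{equation}\label{general}
\BN=E(\varphi_{\rm top})-E(\varphi_0)=16\pi^2\int_{H_0}^{\Ht}\frac{dH}{H^3R}~.
\end{equation}
In the two limits this becomes
\begin{align}
\BN&=\frac{8\pi^2(\Ht^4-H_0^4)}{\kappa\MN^6}\left[1+O\!\left(\frac{\MN^2}{H_0^2}\right)\right],&&H_0\gg\MN,\label{genIR}\\
\BN&=B_C+\frac{8\pi^2}{\MN^2}\left[\cos\frac{2\MN}{\Ht}-\cos\frac{2\MN}{H_0}+O\!\left(\frac{\Ht}{\MN}\right)\right],&&\Ht\ll\MN.\label{genUV}
\end{align}
For the second line we wrote Eq. (\ref{general}) as $16\pi^2\MN^{-2}\int m\,dm/R$, inserted Eq. (\ref{UV}), and integrated its oscillating $m^{-2}$ term by parts.

\section{Conclusion and Discussions}

We can now compare the lifetimes $T_{\rm N}\sim e^{\BN}$ and $T_C\sim e^{B_C}$ for sufficiently flat barriers. The last bound in Eq. (\ref{Rbounds}) increases with $\nu$ and is less than $0.91$ at $\nu=16/9$. Hence $T_{\rm N}$ exceeds $T_C$ exponentially whenever $H_0\ge3\MN/4$. In the IR region this confirms the qualitative conclusion of Ref. \cite{CW2}, but the effect is much stronger. By Eq. (\ref{vsCW}) the exponent is at least four times the earlier one, and the ratio grows without bound as $H/\MN$ increases.

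At lower energies the conclusion can be reversed. By Eq. (\ref{UV}), $\BN<B_C$ for all sufficiently large $m$ with, say, $\sin2m\le-1/2$. This gives infinitely many windows of $H$ in which the noncommutative vacuum decays exponentially faster. Eq. (\ref{genUV}) shows that the shift of the exponent can reach about $16\pi^2M_p^2/\MN^2$ in either direction, where $M_p$ is the reduced Planck mass, however small $H$ is.

A commutative dS vacuum decays before the recurrence time $\exp(8\pi^2/H_0^2)$ \cite{KKLT}. In contrast, Eq. (\ref{general}) and $R\le5\nu^3/8$ show that the Hawking-Moss time in the IR region exceeds it as soon as $\Ht^4-H_0^4>5\MN^6/4H_0^2$. For $H_0\gg\MN$ this requires only $\Delta V/V_0$ of order $(\MN/H_0)^6$.

The IR scaling does not depend on the precise birth state. A squeezed state replaces $\Omega_0$ in Eqs. (\ref{PI}) and (\ref{bc}), and in the initial condition for $f$, by a complex constant with positive real part. This real part then appears in Eq. (\ref{Bsaddle}) and in the Wronskian. Section 2 is otherwise unchanged, with $R$ the spectrum ratio in that state and with constants that depend on the squeezing. The late-time amplitude is one quadrature of the newborn oscillator, so a squeezing parameter $\xi$ changes $R$ by a factor between $e^{-2\xi}$ and $e^{2\xi}$. No fixed amount of squeezing restores Eq. (\ref{BCW}) for $H\gg\MN$.

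Eq. (\ref{main}) is a statement about the leading semiclassical order in a fixed background. We have not computed the fluctuation determinant or the deformation of the integration contour, and we have not considered saddles that leave $\mathcal K$. The lower bound holds whichever admissible saddles contribute. The saddles that attain it lie on the branch connected to the false vacuum, as one sees by scaling $b_k$ to zero. Eqs. (\ref{general})--(\ref{genUV}) rest in addition on the stochastic equation (\ref{FP}). Steep barriers, and interactions deformed by the $*$-product, remain open problems.

\end{document}
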